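\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\artanh}{\mathop{\rm artanh}\nolimits}
\newcommand{\arcosh}{\mathop{\rm arcosh}\nolimits}
\newcommand{\arsinh}{\mathop{\rm arsinh}\nolimits}

\begin{document}
\begin{frontmatter}
\title{Relaxation of the Kuramoto model with uniformly distributed natural frequencies: absence of metastability and the law of the jump time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the natural frequencies of the Kuramoto model are uniformly distributed, synchrony sets in through a first-order transition. Simulations just above the transition show step-like relaxation and long-lived intermediate states, which have been attributed to the finite number $N$ of oscillators. We prove that this attribution is correct and determine the relaxation as $N\to\infty$. For every coupling in an interval above the critical one, a system started from random phases locks completely with probability tending to one. Uniformly over all times, its order parameter approaches a random translate of a single deterministic curve, which we obtain in closed form as the coupling decreases to its critical value. For every supercritical coupling, the jump time equals $(\ln N)/2\lambda$ plus a Gumbel fluctuation of order one, where $\lambda$ is the linear growth rate. The $\sqrt N$ scaling suggested by simulations therefore does not persist at fixed coupling, and the order parameter is not self-averaging during the jump.
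\end{abstract}
\end{frontmatter}

Large populations of self-sustained oscillators, from biological clocks to arrays of Josephson junctions, can settle on a common rhythm even though their members have different frequencies. The Kuramoto model \cite{Kuramoto} is the standard setting for this phenomenon; see the reviews \cite{Strogatz,Acebron}. Its steady states are well understood. Much less is known about the route from a disordered initial state to a synchronized one, which passes far from both.

The question is particularly sharp for uniformly distributed frequencies, where the transition is of first order \cite{Pazo}. Slightly above the critical coupling, simulations show a long wait followed by a jump of the order parameter, and some samples linger in partially synchronized states \cite{Pluchino}. Ghosh and Gupta \cite{GG} gave numerical evidence that this metastability becomes rare as the number $N$ of oscillators grows. They found a jump-time distribution with a power-law tail and a scale $\sqrt N$, and they called for a rigorous analysis. In this paper we give one. It confirms their main conclusion near the transition, for all times and up to complete phase locking. It also gives the limiting law of the jump time, which differs from the fitted one, and an explicit formula for the shape of the step.

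The phases $\theta_1,\dots,\theta_N$ obey
\begin{equation}
\dot\theta_j=\om_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j),\qquad
{\bf r}(t)=\frac1N\sum_{j=1}^Ne^{i\theta_j(t)},\qquad r=|{\bf r}|.
\label{model}
\end{equation}
The $\om_j$ are uniform on $[-1,1]$, which can be arranged by a change of frame and time scale. The $\theta_j(0)$ are uniform on the circle, and all these variables are independent. We write $\langle\cdot\rangle$ for the average over $\om\in[-1,1]$. For $K>K_c=4/\pi$, put
\[
\kappa=\frac\pi4-\frac1K,\qquad \lambda=\cot\frac2K=\tan2\kappa,\qquad
R(B)=\int_0^1\sqrt{1-\om^2/B^2}\,d\om .
\]
Here $\lambda$ is the growth rate of perturbations of incoherence \cite{SM}. On $[1,\infty)$ the ratio $R(B)/B=\int_0^{1/B}\sqrt{1-x^2}\,dx$ decreases strictly from $\pi/4$ to $0$, so $h_s=KR(h_s)$ has exactly one solution $h_s>1$. The locked state has phases $\theta^*(\om)=\arcsin(\om/h_s)$ and order parameter $r_{\rm st}=h_s/K$ \cite{Pazo}.

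With the field $h=K{\bf r}$, each $e^{i\theta_j}$ solves
\begin{equation}
\dot z=i\om z+\tfrac12\,(h-\bar hz^2).
\label{ric}
\end{equation}
Given $h$ integrable at $-\infty$, let $z[h](\om,t)$ be the solution with $z(\om,-\infty)=0$. It is the mean of $e^{i\theta}$ over oscillators of frequency $\om$ that were initially incoherent \cite{OA,MMS}. The infinite system leaves incoherence along a solution of
\begin{equation}
h=K\langle z[h]\rangle,\qquad h(t)=e^{\lambda t}+O(e^{3\lambda t})\quad(t\to-\infty).
\label{mf}
\end{equation}
We show below that this solution exists, is unique and is real. We call it $h_*$, and set $z_*=z[h_*]$ and $r_*=|h_*|/K$.

For uniform frequencies, later work has treated the locking threshold and its finite-size corrections \cite{OS,CDJ}, the existence and local stability of locked states \cite{Yagasaki}, and the steady states with a phase lag \cite{Pikovsky}. Metastable samples were studied numerically in \cite{Song}. The bifurcation theory of \cite{Chiba,Dietert} describes states of small amplitude, and cannot reach a locked state with $r_{\rm st}>\pi/4$. Ha and Ryoo \cite{HR} proved complete locking when $K$ exceeds $1.6/r(0)^2$ times the range of the frequencies; for random phases this requires $K$ of order $N$. For identical oscillators, Kuehn and Landi \cite{KL} proved convergence of the finite-$N$ unstable manifold to the mean-field one, uniformly in time. A waiting time of order $\ln N$ was derived heuristically in \cite{TOR}, and related results for Vlasov systems are proved in \cite{HKN}. Gumbel laws are familiar from the escape of a diffusion from an unstable point \cite{Berglund}. We know of no earlier proof that follows non-identical oscillators from random phases to complete locking near $K_c$.

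To state our results, define
\[
\zeta=\frac{2(1+\lambda^2)}N\sum_{j=1}^N\frac{e^{i\theta_j(0)}}{\lambda-i\om_j},\qquad
T=-\frac{\ln|\zeta|}\lambda,\qquad N_0=\frac{8(1+\lambda^2)^2}{K\lambda}.
\]

(a) {\em Fix any $K>K_c$. As $N\to\infty$,
\begin{equation}
{\rm Prob}\{2\lambda T-\ln(N/N_0)\le x\}\to\exp(-e^{-x}),
\label{gumbel}
\end{equation}
and for each $L$, $\sup_{0\le t\le T+L}|r(t)-r_*(t-T)|\to0$ in probability.}

(b) {\em There is $K_0>K_c$ such that for each fixed $K\in(K_c,K_0)$, $r_*(t)\to r_{\rm st}$ as $t\to\infty$, and
\begin{equation}
\sup_{t\ge0}|r(t)-r_*(t-T)|\to0\quad\text{in probability as }N\to\infty.
\label{alltime}
\end{equation}
With probability tending to one, all differences $\theta_j-\theta_k$ converge as $t\to\infty$.}

(c) {\em As $K\downarrow K_c$, $\sup_{t\in\mathbb R}|r_*(t)-\frac\pi4\mathcal H(\kappa t)|\to0$. Here $\mathcal H(s)=1$ for $s\ge s_c=\frac54-\frac32\ln2$. For $s<s_c$, the value $u=\mathcal H(s)\in(0,1)$ is determined by
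\begin{equation}
s=\frac12\ln\frac{u(1+v)}{2v^2}-\frac{\artanh u}u+\frac1{2(1+v)}+\frac34,\qquad v=\sqrt{1-u^2}.
\label{profile}
\end{equation}
Equivalently, near the transition $h_*$ follows the slow equation}
\begin{equation}
\chi(h)\,\dot h=\kappa h,\qquad \chi(h)=\frac{\artanh h}h-\frac1{1+\sqrt{1-h^2}}\qquad(0<h<1).
\label{slow}
\end{equation}

The proof has eight steps. Steps (i)--(iv) prove (a) and reduce (b) to a statement about $h_*$. Steps (v)--(viii) follow $h_*$ near $K_c$. The main idea is to rewrite self-consistency in terms of the frequencies $|\om|>1$, which are absent from the population and stay out of resonance until $h_*$ is close to $1$. Throughout, $C$ and $c$ denote positive constants, and $\asymp$ means equality up to such factors.

(i) {\em Oscillators in a prescribed field.}
For real $\om$ the flow of (\ref{ric}) consists of M\"obius maps of the unit disc. These preserve the hyperbolic distance $d$ with line element $2|dz|/(1-|z|^2)$ \cite{MMS,CEM}. For $\im\om>0$ the flow maps the disc into itself, and so does not increase $d$. Hence, if $z$ solves (\ref{ric}) and a path $\tilde z$ in the disc solves it up to an error $\Delta$, then $d=d(z,\tilde z)$ satisfies
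\begin{equation}
\dot d\le 2|\Delta|/(1-|\tilde z|^2).
\label{defect}
\end{equation}

Let $h$ be real, with $h,\dot h,\ddot h$ integrable at $-\infty$. The function $z=z[h]$ is holomorphic in $\im\om>0$, continuous up to the real axis, and satisfies $z(-\bar\om)=\overline{z(\om)}$. The choice $\tilde z=ih/2\om+\dot h/2\om^2$ in (\ref{defect}) gives $z=ih/2\om+O(|\om|^{-2})$ for large $\om$ in the closed half-plane. Integration around a large semicircle yields $\int_0^\infty\re z\,d\om=\pi h/4$. This is a differential form of the trace formula of Zakharov--Shabat scattering theory \cite{ZS}. Since $\langle z\rangle=\int_0^1\re z\,d\om$, the equation $h=K\langle z\rangle$ is equivalent to
\begin{equation}
Y[h]:=\int_1^\infty\re z[h]\,d\om=\kappa h.
\label{dual}
\end{equation}

For real $h$ and $\om\ge0$ we also use the coordinates
\[
n_0=\frac{1+|z|^2}{1-|z|^2},\qquad n_1+in_2=\frac{2z}{1-|z|^2},\qquad \alpha=\artanh\frac{n_1}{n_0}.
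\]
Then $n_0^2=1+n_1^2+n_2^2$, $\re z=n_1/(1+n_0)$, and
\begin{equation}
\dot n_0=hn_1,\qquad \dot n_1=hn_0-\om n_2,\qquad \dot n_2=\om n_1.
\label{bloch}
\end{equation}
As $\cosh\alpha=n_0/\sqrt{1+n_2^2}$, it follows that
\begin{equation}
\dot\alpha=h-\frac{\om n_0n_2}{1+n_2^2}\ge h-\om\cosh\alpha,\qquad \frac d{dt}\ln n_0=h\tanh\alpha.
\label{alpha}
\end{equation}

(ii) {\em The orbit $h_*$.}
Put $A(t)=\int_{-\infty}^t|h|$. Since $|z[h]|\le A$, Duhamel's formula gives $\langle z[h]\rangle=\mathcal Lh+\mathcal N[h]$, where
\[
\mathcal Lh(t)=\frac12\int_{-\infty}^t\frac{\sin(t-s)}{t-s}h(s)\,ds,\qquad |\mathcal N[h]|\le A^3.
\]
For two fields with $A,A'\le1$ we have $|\mathcal N[h]-\mathcal N[h']|\le C(A+A')^2\int_{-\infty}^t|h-h'|$. As in \cite{SMM}, we invert $1-K\mathcal L$ by the Laplace transform. Its symbol $1-\frac K2\arctan(1/s)$ has only one zero in $\re s>0$, a simple one at $\lambda$. Shifting the inversion contour to $\re s=\lambda/2$ gives
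\begin{equation}
(1-K\mathcal L)^{-1}F=F+\Gamma*F,\qquad \Gamma(t)=\frac{2(1+\lambda^2)}Ke^{\lambda t}+O(e^{\lambda t/2}).
\label{res}
\end{equation}
This operator is bounded in the norm $\sup_{s\le t}e^{-3\lambda s}|F(s)|$. In that norm, $\mathcal N$ has Lipschitz constant $O(e^{2\lambda t})$ on fields with the asymptotics (\ref{mf}). Two solutions of (\ref{mf}), real or complex, therefore agree for very negative $t$, and hence for all $t$.

For existence, put $x=e^{\lambda t}$ and seek $h=\sum P_kx^k$ with $P_1=1$, and $z=\sum Z_k(\om)x^k$ for $\om\ge1$. If $Q_k$ denotes the coefficient of $x^k$ in $hz^2$, then (\ref{ric}) and (\ref{dual}) read
\[
Z_k=\frac{P_k-Q_k}{2(k\lambda-i\om)},\qquad
(\arctan k\lambda-\arctan\lambda)P_k=\int_1^\infty\re\frac{Q_k}{k\lambda-i\om}\,d\om.
\]
Let $\gamma_k=\min(1,k\lambda)$. For $k\ge2$ the factor in front of $P_k$ is at least $c\gamma_k$, with $c$ uniform in $\lambda\le1$. We claim that
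\[
|P_k|\le M_k,\qquad \om|Z_k|\le M_k,\qquad \om|\re Z_k|\le\gamma_kM_k,
\]
where $M=\sum M_kx^k$ solves $M=x+CM^3$. This holds for $k=1$. If it holds below order $k$, then $\om^2|Q_k|\le(M^3)_k$ and $\om^2|\im Q_k|\le2\gamma_k(M^3)_k$. For $\om\ge1$ and any complex $Q$,
\[
\om\Big|\re\frac Q{k\lambda-i\om}\Big|\le\gamma_k|Q|+|\im Q|.
\]
The recursion then gives the claim at order $k$ if $C$ is large.

Thus $h=x+O(x^3)$ is real and converges on a disc, with radius and bound independent of $\lambda\le1$. It satisfies (\ref{dual}), hence (\ref{mf}), and it extends to all times because $|z|\le1$. In particular there is $h_0\in(0,1/8)$, independent of $\lambda\le1$, such that until $h_*$ reaches $2h_0$,
\begin{equation}
\ddot h_*>0,\qquad \dot h_*=h_*\,p_*(h_*),\qquad p_*(h)/\lambda=1+O(h^2)\ge1/2,
\label{early}
\end{equation}
and each derivative of $p_*/\lambda$ is bounded uniformly in $\lambda\le1$.

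(iii) {\em Proof of (a).}
In this step and the next, constants may depend on $K$. We have ${\rm E}|\zeta|^2=N_0/N$, because $\langle(\lambda^2+\om^2)^{-1}\rangle=2/K\lambda$. By the central limit theorem, $\sqrt{N/N_0}\,\zeta$ tends to a standard circular Gaussian. Its squared modulus is exponentially distributed, which proves (\ref{gumbel}).

Let $H=K{\bf r}$, extended by zero to $t<0$. Put $u_j=e^{i\theta_j}$, $A=\int_0^t|H|$, and
\[
E_l(t,\xi)=\frac1N\sum_ju_j(t)^le^{i\om_j\xi}-\big\langle z[H]^le^{i\om\xi}\big\rangle,\qquad l\ge0.
\]
At $t=0$ this is an average of independent centered terms, which are bounded together with their $\xi$-derivatives. Sobolev's inequality gives ${\rm E}\sup_{|\xi-k|\le1}|E_l(0,\xi)|^2\le C/N$. Summing over $l$ and $k\in\mathbb Z$ with weights $(1+l)^{-2}(1+|k|)^{-2}$, we find a random variable $\Theta$ such that
\begin{equation}
|E_l(0,\xi)|\le\Theta N^{-1/2}(1+l)(1+|\xi|),\qquad {\rm E}\,\Theta^2\le C.
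\label{theta}
\end{equation}
We work on the event $\{\Theta\le M,\ M^{-1}\le\sqrt N|\zeta|\le M\}$, whose probability is close to one for large $M$ and $N$. Constants may now depend on $M$, and $T=O(\ln N)$.

Both $u_j$ and $z[H]$ solve (\ref{ric}), so
\[
E_l(t,\xi)=E_l(0,\xi+lt)+\frac l2\int_0^t(HE_{l-1}-\bar HE_{l+1})(s,\xi+l(t-s))\,ds.
\]
Iterate this from $(l,\xi)=(1,0)$. The $k$th iterate has $2^k$ terms. Each has a coefficient at most $k!/2^k$, a time-ordered integral at most $A^k/k!$, and a factor $E_l(0,\xi)$ with $l\le k+1$ and $|\xi|\le(k+1)t$. Since $|E_l|\le2$, the series converges for $A\le1/2$, and then
\[
H=K\mathcal LH+KE_1(0,t)+F,\qquad |F|\le C\big[A^3+N^{-1/2}(1+t)A\big].
\]
By (\ref{res}) and (\ref{theta}),
\[
H=\zeta e^{\lambda t}+O(N^{-1/2}e^{\lambda t/2})+F+\Gamma*F.
\]
Put $x=e^{\lambda(t-T)}$. The first two terms are $O(x)$. As long as $A=O(x)$, the last two are $O(x^3+N^{-1/2}(1+t)^2x)$. A continuity argument therefore establishes these bounds for $t\le T-L_0$, with $L_0$ depending only on $M$ and $K$. Rotating all phases so that $\zeta>0$, we obtain
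\begin{equation}
H(T+s)=e^{\lambda s}+O(e^{3\lambda s})+O(N^{-1/4}e^{\lambda s/2}),\qquad -T\le s\le-L_0.
\label{seed}
\end{equation}

Take any sequence of samples from this event with $N\to\infty$. The functions $H(T+\cdot)$ are uniformly bounded and uniformly Lipschitz. Along a subsequence they converge locally uniformly to some $\tilde h$, which has the asymptotics in (\ref{mf}) by (\ref{seed}).

For $L'\ge L_0$, each $u_j(T-L')$ is within $Ce^{-\lambda L'}$ of $u_j(0)e^{i\om_j(T-L')}$. By (\ref{theta}), the empirical law of the latter points and their frequencies tends to the uniform law on the circle times $[-1,1]$. The flow driven by $\tilde h$ from time $-L'$ to time $s$ has Lipschitz constant at most $\exp\int_{-\infty}^s|\tilde h|$ on the circle. Let $N\to\infty$ and then $L'\to\infty$. The empirical law at time $T+s$ then converges to a law in which the mean of $u$, given $\om$, is $z[\tilde h](\om,s)$. Hence $\tilde h$ solves (\ref{mf}), and $\tilde h=h_*$. As the limit does not depend on the subsequence, this and (\ref{seed}) prove (a).

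(iv) {\em Trapping near the locked state.}
We next show that (b) holds whenever
\begin{equation}
z_*(\om,t)\to e^{i\theta^*(\om)}\quad\text{as }t\to\infty,\text{ for }0<\om\le1.
\label{conv}
\end{equation}
We separate a locked majority from a small minority, as in \cite{HR}, and use the stability form of \cite{MS}. Write $\theta_j^*=\theta^*(\om_j)$, $c_j=\cos\theta_j^*$ and $s_j=\sin\theta_j^*$, and fix a small $\delta>0$. By (\ref{conv}) and step (iii), there is $L$ for which the following holds with probability tending to one. After a rotation, at time $T+L$ we have $|u_j-e^{i\theta_j^*}|\le\delta$ on a set $G$ of at least $(1-\delta)N$ indices. Also, the sample means of $\om_j$, $c_j$ and $s_j^2/c_j$ are within $\delta$ of their expectations.

For $j\in G$ write $\theta_j=\theta_j^*+\phi+v_j$, with $\sum_Gv_j=0$ and initially $v_j=O(\delta)$. Let $\|v\|^2=N^{-1}\sum_Gv_j^2$. The interactions within $G$ cancel in the sum over $G$, so $\dot\phi=O(\delta)$. While $\max|v_j|\le\sqrt\delta$, expansion of (\ref{model}) gives
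\begin{gather*}
\tfrac12\tfrac d{dt}\|v\|^2\le-\mathcal Q+C\sqrt\delta\,\|v\|^2+C\delta\|v\|,\\
\mathcal Q=\frac K{2N^2}\sum_{j,k\in G}\cos(\theta_k^*-\theta_j^*)(v_k-v_j)^2.
\end{gather*}
Shift $v$ by a constant to $v'$ with $\sum_Gc_jv_j'=0$. This leaves $\mathcal Q$ unchanged and does not decrease the norm. By the Cauchy--Schwarz inequality,
\begin{align*}
\mathcal Q&=\frac1N\sum_G\big(h_sc_j+O(\delta)\big)v_j'^2-K\Big(\frac1N\sum_Gs_jv_j'\Big)^2\\
&\ge\Big[h_s-K\Big\langle\frac{\sin^2\theta^*}{\cos\theta^*}\Big\rangle-C\delta\Big]\frac1N\sum_Gc_jv_j'^2 .
\end{align*}
The bracket equals $K\sqrt{1-h_s^{-2}}-C\delta$, so $\mathcal Q\ge c\|v\|^2$. Hence $\|v\|=O(\delta)$ and $He^{-i\phi}=h_s+O(\delta)$. Every oscillator, in $G$ or not, then obeys
\[
\frac d{dt}(\theta_j-\phi)=\om_j-h_s\sin(\theta_j-\phi)+O(\delta).
\]
For $j\in G$ this keeps $|v_j|\le C\delta$, so the estimates hold for all $t\ge T+L$. Since $\delta$ is arbitrary, (\ref{alltime}) follows. Moreover $h_s>1$, so no $\theta_j-\phi$ can complete a turn, and all phase differences are bounded. Any solution of (\ref{model}) with bounded phase differences has convergent phase differences, by the \L ojasiewicz inequality \cite{HLX,HR}. This proves (b), given (\ref{conv}).

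(v) {\em A reference field.}
From now on $\kappa$ is small, and constants are independent of $\kappa$ and $\om$. Define a small scale $a$ and a function $\mu$ by
\[
a^3\ln(1/a)=\kappa,\qquad \mu(h)=\sqrt{a^2+(1-h)_+}\,.
\]
Let $p(h)$ equal $p_*$ on $[0,h_0]$, $\kappa/\chi$ on $[2h_0,1-2a^2]$, and $a^3$ on $[1-a^2,2]$. In each gap, join the neighboring expressions by a smooth cutoff scaled to that gap. Since $\chi=\ln(1/\mu)+O(1)$ for $h\le1-a^2$, we have $p\asymp\kappa/\ln(3/\mu)$ and $|p^{(k)}|\le C_kp\mu^{-2k}$. In particular,
\begin{equation}
ca^3\le p\le Ca^3\Big(\frac\mu a\Big)^{1/10},\qquad
\frac{p(h')}{p(h)}\le C\Big(\frac{\mu(h')}{\mu(h)}\Big)^{1/10}\quad(h'\le h).
\label{P}
\end{equation}
Let $\hat h$ solve $d\hat h/dt=\hat h\,p(\hat h)$ and agree with $h_*$ up to the time $t_0$ at which $h_*=h_0$. Put $\hat z=z[\hat h]$, with coordinates $\hat n$. We stop at the time $t_3$ at which $\hat h=1+C_3a^2$, where $C_3$ is fixed in step (vii). Unless an argument is shown, $p$ and $\mu$ are evaluated at $\hat h$.

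For $\om\ge h_0/2$ and $\hat h<\om$, set
\[
w=\sqrt{\om^2-\hat h^2},\qquad \rho=\frac{\hat h}{\om+w},\qquad \nu=\min(w,\mu),\qquad b=p(\min(\om,1))^{1/3}.
\]
Then $1-\rho^2=2w/(\om+w)$. By (\ref{P}), $ca\le b\le Ca(\mu(\om)/a)^{1/30}$, and $b=a$ for $\om\ge1$.

We call $w\ge C_0b$ the adiabatic range, where $C_0\ge2$ is a large constant. In it, $\nu\asymp\mu$ for $\om\ge1$, and $\nu\asymp w$ for $\om\le1$. By (\ref{P}), $p\le Cb^3(w/b)^{1/10}$ and $p\le C\nu^2w$ there. Define the terms of the adiabatic expansion by
\[
\varphi_0=i\rho,\qquad iw\varphi_j=\dot\varphi_{j-1}+\frac{\hat h}2\sum_{k=1}^{j-1}\varphi_k\varphi_{j-k}\quad(j=1,2,3).
\]
Then $\varphi_0$ and $\varphi_2$ are imaginary, $\varphi_1$ and $\varphi_3$ are real, and
\[
\varphi_1=\hat hp\,\chi_\om,\qquad \chi_\om=\frac\om{w^2(\om+w)}.
\]
Each time derivative $\hat hp\,\partial_{\hat h}$ costs a factor $Cp/\nu^2$, so
\[
|\varphi_j|\le C\hat hpw^{-2}(p/\nu^2w)^{j-1}\qquad(j\ge1).
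\]
For large $C_0$, the path $\tilde z=\sum_{j=0}^3\varphi_j$ therefore has $1-|\tilde z|^2\asymp w/\om$. Its error in (\ref{ric}) is $\Delta=O(\hat hp^4\nu^{-6}w^{-4})$. Now $w$ decreases in time, $dt=d\hat h/\hat hp$, and $\int_0^{\hat h}p^3\nu^{-6}\,dh\le Cp^3\nu^{-4}$ by (\ref{P}). Hence (\ref{defect}) gives $d(\hat z,\tilde z)\le C\om p^3\nu^{-4}w^{-5}\le C$. In the adiabatic range we conclude that
\begin{equation}
|\re\hat z-\hat hp\chi_\om|\le\frac{Cp^3}{\nu^4w^4},\qquad |\hat z-i\rho|\le\frac{Cp}{w^2},\qquad 1-|\hat z|^2\asymp\frac w\om.
\label{adiab}
\end{equation}

Consider next the passage from $w=C_0b$ to $\hat h=\om+C'b^2$, for any fixed $C'$. During it $\mu\asymp\mu(\om)$, because either $\mu(\om)^2\ge2C'b^2$ or $\mu(\om)=O(a)$. Thus $p\asymp b^3$, and the passage takes a time $O(1/b)$. The constant path $i(1-b)$ has error $O(b^2)$, so by (\ref{defect}) it stays at bounded distance from $\hat z$. During the passage, therefore,
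\begin{equation}
|\hat z-i|\le Cb,\qquad 1-|\hat z|^2\asymp b,
\label{reson}
\end{equation}
with constants depending on $C'$.

For $\om\ge1$ and $t\le t_3$, put $m^2=a^2+(\om^2-\hat h^2)_+$. Equations (\ref{adiab}) and (\ref{reson}) give
\begin{equation}
\hat n_0\asymp\om/m\le C/a,\qquad |\hat z|\le C/\om,\qquad -Cp^3\mu^{-8}\le\re\hat z\le Cp/m^2,
\label{outer}
\end{equation}
and also $|\re\hat z|\le Cp/m^2$. We claim that the residual $f=\kappa\hat h-Y[\hat h]$ satisfies
\begin{equation}
|f|\le Cp^3\mu^{-6}\le Ca^3(a/\mu)^5.
\label{resid}
\end{equation}
For $\hat h<1$, the substitution $\om\mapsto\rho$ gives
\[
\int_1^\infty\chi_\om\,d\om=\frac1{\hat h}\int_0^{\rho|_{\om=1}}\frac{1+\rho^2}{1-\rho^2}\,d\rho=\chi(\hat h).
\]
If $1-\hat h^2\ge C_0^2a^2$, then (\ref{adiab}) yields $Y[\hat h]=\hat hp\chi+O(p^3\mu^{-6})$. The same derivation applies to $h_*$ itself up to the level $2h_0$, where (\ref{dual}) holds. It shows that
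\begin{equation}
hp_*(h)\chi(h)=\kappa h+O(\kappa^3),\qquad h\le2h_0.
\label{pstar}
\end{equation}
This proves (\ref{resid}) when $1-\hat h^2\ge C_0^2a^2$. At later times, $\mu\asymp a$ and $p=a^3+O(a^3/\ln(1/a))$. The integral of $\chi_\om$ over the adiabatic range is $\ln(1/a)+O(1)$, and the remaining frequencies contribute $O(a^3)$ to $Y$ by (\ref{reson}). Thus $Y[\hat h]=\kappa+O(a^3)$, and (\ref{resid}) holds again.

(vi) {\em Comparison of $h_*$ with $\hat h$.}
Let $\ep=h_*-\hat h$. We prove that for any fixed $C_3$ and $\eta>0$, and all small $\kappa$,
\begin{equation}
\int_{t_0}^{t_3}|\ep|\,dt\le\eta a.
\label{L1}
\end{equation}
We may take $\eta$ small. Assume that the bound holds up to some time $\bar t\le t_3$. By continuity it suffices to improve it to $\eta a/2$ on $[t_0,\bar t]$. Since $\ep$ is Lipschitz and vanishes before $t_0$, the assumption gives $|\ep|\le C\sqrt a$.

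Let $n$ be the coordinates of $z_*$, and let $d=d(z_*,\hat z)$. Then $\cosh d=n_0\hat n_0-n_1\hat n_1-n_2\hat n_2$, and (\ref{bloch}) gives
\[
\frac d{dt}\cosh d=\ep\,\Xi,\qquad \Xi=n_1\hat n_0-n_0\hat n_1.
\]
Up to sign, $\Xi$ is the Lorentz product of $n$ with $(\hat n_1,\hat n_0,0)$, a tangent vector at $\hat n$ of length at most $\hat n_0$. Hence $|\Xi|\le\hat n_0\sinh d$, and
\begin{equation}
|\dot d|\le|\ep|\,\hat n_0.
\label{ddot}
\end{equation}
For $\om\ge1$ this gives $d\le C\eta\le1$, and so $|n_0-\hat n_0|\le Cd\,\hat n_0$. Put $y=z_*-\hat z$ and
\[
W=\frac1{\hat n_0(1+\hat n_0)},\qquad S=\int_1^\infty W(\cosh d-1)\,d\om\asymp\int_1^\infty|y|^2d\om.
\]
Direct calculation gives
\begin{align*}
\re y&=\frac\Xi{\hat n_0(1+n_0)}+\frac{\hat n_1(n_0-\hat n_0)}{\hat n_0(1+n_0)(1+\hat n_0)}\\
&=W\Xi+O(\hat n_0Wd^2)+O\big(|\re\hat z|\sqrt W\,d\big),
\end{align*}
and $\dot W=-(2+1/\hat n_0)\,\hat h\,W\re\hat z$. Multiply the first identity by $\ep$ and integrate over $\om\ge1$; all integrands are $O(\om^{-2})$ by step (i). By (\ref{dual}), $\int_1^\infty\re y\,d\om=\kappa\ep+f$. Using (\ref{outer}) and $\int_1^\infty m^{-4}d\om\le C\mu^{-2}$, we obtain
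\begin{equation}
\dot S\le\kappa\ep^2+|\ep f|+C|\ep|\Big(\frac Sa+\frac p\mu\sqrt S\Big)+Cp^3\mu^{-8}S.
\label{energy}
\end{equation}

To close this inequality we bound $\ep$ by $\sigma(t)=\sup_{s\le t}\sqrt{S(s)}$. The difference $y$ solves
\begin{equation}
\dot y=\Big[i\om-\frac{h_*}2(z_*+\hat z)\Big]y+\frac\ep2(1-\hat z^2).
\label{yeq}
\end{equation}
Thus $\dot y-i\om y-\ep/2$ has norm at most $C(\sigma+|\ep|)$ in $L^2(1,\infty)$. Integrate over an interval $I$ that ends at $t$, with $|I|\le1$. The Fourier transform of $\ep1_I$ then has norm at most $C\sigma(t)+C\int_I|\ep|$ in $L^2(1,\infty)$, and it is bounded by $\int_I|\ep|$ on $[0,1]$. Plancherel's theorem gives
\[
\|\ep\|_{L^2(I)}\le C\sigma(t)+C|I|^{1/2}\|\ep\|_{L^2(I)}.
\]
For short $I$ the last term can be absorbed. Adding short intervals, we get
\begin{equation}
\int_{t-1}^t\ep^2\,ds\le C\sigma(t)^2.
\label{coer}
\end{equation}

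Divide time into consecutive intervals $I_k$ of length at most one, on each of which $p$ and $\mu$ vary by bounded factors. Let $\sigma_k$ be the value of $\sigma$ at the end of $I_k$. Equations (\ref{energy}) and (\ref{coer}) give
\begin{gather*}
\sigma_k^2\le\sigma_{k-1}^2+C\sigma_k\sup_{I_k}|f|+Cg_k\sigma_k^2,\\
g_k=\sup_{I_k}\Big(\kappa+\frac p\mu+\frac{p^3}{\mu^8}\Big)+\frac1a\int_{I_k}|\ep|.
\end{gather*}
Use unit intervals except for the last. Each $g_k$ is small, and $\sum g_k\le C$ by $dt=d\hat h/\hat hp$, the bounds on $p$, and our assumption. Divide by $\sigma_k$ and apply the discrete Gronwall inequality. With (\ref{resid}) and $dt\le Ca^{-3}d\hat h$, this yields
\begin{equation}
\sigma\le Ca^2(a/\mu)^3,\qquad \int_{t_0}^t\sigma\,ds\le Ca^2/\mu(\hat h(t))\le Ca.
\label{sigma}
\end{equation}

So far this gives only $\int|\ep|\le Ca$. The required small factor comes from the divergence of $\chi$ at $h=1$. Fix a large $\Lambda$, and let $w_1,\rho_1$ be the values of $w,\rho$ at $\hat h=1$. Consider the frequencies with $w_1\ge1/\Lambda$. For these, (\ref{ddot}) gives $|y|\le C\Lambda a$. By (\ref{adiab}), there is $\mu_0=\mu_0(\Lambda)>0$ such that, for $\mu\le\mu_0$ and small $\kappa$, (\ref{yeq}) takes the form
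\[
\dot y=iw_1y+\tfrac12(1+\rho_1^2)\,\ep+E,\qquad \|E\|_{L^2(w_1\ge1/\Lambda)}\le C\Lambda^{-1}(\sigma+|\ep|).
\]
Suppose that $\mu\le\mu_0$ on $[t-\Lambda,t]$, and let $\ep_t=\ep1_{[t-\Lambda,t]}$. By (\ref{coer}), $\|\ep_t\|_{L^1}\le C\Lambda\sigma(t)$. Integrate the equation for $y$ over this interval and use $d\om=w_1dw_1/\sqrt{1+w_1^2}$. For $|w_1|<1/\Lambda$, use the $L^1$ bound instead. The Fourier transform $\mathcal F\ep_t$ then satisfies
\[
\int_{\mathbb R}\min(1,|w_1|)\,|\mathcal F\ep_t(w_1)|^2dw_1\le C\sigma(t)^2,
\]
with $C$ independent of $\Lambda$. Since $\int_1^\infty(1-\cos w_1x)x^{-2}dx\le2\min(1,|w_1|)$, Plancherel's theorem turns this into
\[
\int_1^\infty\|\ep_t(\cdot+x)-\ep_t\|_{L^2}^2\,\frac{dx}{x^2}\le C\sigma(t)^2.
\]
The squared norm in the integrand is at least $\int_{t-x}^t\ep_t^2$. Hence
\[
\int_{t-\Lambda}^t\frac{\ep(s)^2\,ds}{1+t-s}\le C\sigma(t)^2,\qquad\text{and so}\qquad
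\int_{t-\Lambda}^t\frac{|\ep(s)|\,ds}{1+t-s}\le C\sigma(t)\sqrt{\ln\Lambda}.
\]
Integrate the last inequality in $t$. Each $|\ep(s)|$ receives the weight $\ln(1+\Lambda)$, except at times with $\mu>\mu_0$ and on two intervals of length $\Lambda$. By (\ref{coer}) and (\ref{sigma}), these exceptions contribute at most $C(\mu_0^{-1}+\Lambda)a^2$ to $\int|\ep|$. Therefore
\[
\int_{t_0}^{\bar t}|\ep|\,dt\le\frac{Ca}{\sqrt{\ln\Lambda}}+C(\mu_0^{-1}+\Lambda)a^2.
\]
This is at most $\eta a/2$ if we first take $\Lambda$ large and then $\kappa$ small. This proves (\ref{L1}), and also $|\ep|\le C\sqrt a$ up to $t_3$.

(vii) {\em Capture of the oscillators.}
We return to the frequencies $0<\om\le1$ of the population. We first show that for each of them, $\alpha>0$ at some time at which $\hat h\ge\om+a^2$.

For $\om\le h_0/2$ we use the time $t_0$. With $h=h_*$, (\ref{bloch}) gives $\ddot n_1=(h^2-\om^2)n_1+\dot hn_0$. Hence
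\[
\mathcal E=\tfrac12\dot n_1^2+\tfrac12(\om^2-h^2)n_1^2-\dot hn_0n_1\quad\text{satisfies}\quad
\dot{\mathcal E}=-2h\dot hn_1^2-\ddot hn_0n_1.
\]
As $t\to-\infty$, we have $\mathcal E\to0$ and $n_1\sim\lambda e^{\lambda t}/(\lambda^2+\om^2)>0$. At a first zero of $n_1$ before or at $t_0$, we would have $\mathcal E<0$ by (\ref{early}), but $\mathcal E\ge0$ by its definition. So $n_1(t_0)>0$.

For $h_0/2\le\om\le1$, (\ref{reson}) with $C'=0$ gives $|\hat n_1|\le C$ when $\hat h=\om$. Afterwards, (\ref{bloch}) and $\hat n_0\ge\sqrt{1+\hat n_2^2}$ give $d\hat n_1/dt\ge\sqrt{\hat h^2-\om^2}$, while $p\le Cb^3$. When $\hat h=\om+C_1b^2$, therefore, $\hat n_1\ge cC_1^{3/2}-C$. Fix $C_1$ so that this is at least $2$ and $C_1b^2\ge a^2$. The upper bound on $b$ shows that $\om+C_1b^2\le1+C_2a^2$ for some constant $C_2\ge3$. We now fix $C_3=C_2+12$.

Until $\hat h=\om+C_1b^2$ we have $\hat n_0\le C/a$. So (\ref{ddot}) and (\ref{L1}) give $d\le1$, provided $\eta<1$ is small enough. The quantity $\arsinh n_1$ is the signed hyperbolic distance from the imaginary axis, and $\arsinh2>1$. Hence $n_1>0$ at that time, as claimed.

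From these times on, $\hat h\ge\om\cosh a$. By (\ref{alpha}), $\dot\alpha\ge\ep$ whenever $-a\le\alpha\le0$. Thus (\ref{L1}) keeps $\alpha\ge-a$ until $t_3$. In particular this holds for all $\om\in(0,1]$ on $J=[t_1,t_1+6/a]\subset[t_1,t_3]$, where $\hat h(t_1)=1+C_2a^2$.

Put $h_1=1+a^2$, $\alpha_1=\arcosh(h_1/\om)\ge a$, and $q=\tanh\alpha_1=\sqrt{1-\om^2/h_1^2}$. Let $t_2$ maximize $\int_{t_1}^t(h_*-1-2a^2)\,ds$ over $t\in J$. Since $\hat h\ge1+3a^2$ on $J$, (\ref{L1}) gives $t_2\ge t_1+5/a$. On $[t_1,t_2]$ the function
\[
\beta(t)=\alpha(t)+\int_t^{t_2}(h_*-1-2a^2)\,ds
\]
satisfies $\alpha\le\beta\le\alpha+Ca$. Whenever $\beta\le\alpha_1$, (\ref{alpha}) gives
\[
\dot\beta\ge a^2+h_1-\om\cosh\max(a,\beta)\ge a^2.
\]
For $a\le\beta\le\alpha_1$, convexity improves this to $\dot\beta\ge a^2+(h_1-\om)(1-\beta/\alpha_1)$. So $\beta$ reaches $\alpha_1$, and stays above it, within a time
\[
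\frac2a+\frac{\alpha_1}{h_1-\om}\ln\Big(1+\frac{h_1-\om}{a^2}\Big)\le\frac4a\qquad(a^3\le\om\le1).
\]
Here we used $\alpha_1\le2\sqrt{h_1-\om}$ for $\om\ge1/2$, and $\alpha_1=O(\ln(1/a))$ otherwise.

Let $t'=t_2-1/a$. We have $\beta(t_2)=\alpha(t_2)$ and $\int_J|h_*-1|\,dt\le Ca$. With (\ref{alpha}), we conclude that for $a^3\le\om\le1$,
\begin{equation}
\alpha\ge\alpha_1-Ca\ \text{ on }[t',t_2],\qquad \alpha(t_2)\ge\alpha_1,\qquad n_0(t_2)\ge c\,e^{q/a}n_0(t').
\label{capt}
\end{equation}
As long as $h_*\ge h_1$ after $t_2$, (\ref{alpha}) keeps $\alpha\ge\alpha_1$ and $n_0$ increasing, so that $\re z_*\ge q(1-Ce^{-q/a})$. Now $\int_0^1qe^{-q/a}d\om\le Ca^3$, and the frequencies below $a^3$ contribute $O(a^3)$. Therefore, at $t_2$ and for as long as this lasts,
\[
\frac{h_*}K\ge R(h_1)-Ca^3\ge\frac\pi4h_1-Ca^3=\frac{h_1}K+\kappa h_1-Ca^3>\frac{h_1}K,
\]
because $\kappa/a^3=\ln(1/a)$ is large. It follows that $h_*>h_1$ for all $t\ge t_2$.

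Let $h_-\ge h_1$ and $h_+\le K$ be the lower and upper limits of $h_*$ as $t\to\infty$. For each $\om\in(0,1]$ we have $\alpha(t_2)\ge-a$. So (\ref{alpha}) gives $\liminf\alpha\ge\arcosh(h_-/\om)$ and $n_0\to\infty$. Fatou's lemma yields $h_-\ge KR(h_-)$, that is, $h_-\ge h_s$.

Conversely, suppose that $n_1\ge0$ and $h_*\le B$ from some time $s$ on, where $B\ge1$. By (\ref{bloch}), $\om n_0-Bn_2$ is then non-increasing. Hence
\begin{equation}
\frac{n_2}{n_0}\ge\frac\om B-\frac{2n_0(s)}{n_0},\qquad\text{while}\qquad(\re z_*)^2\le1-\frac{n_2^2}{n_0^2}.
\label{upper}
\end{equation}
Letting $t\to\infty$ and then $B\downarrow h_+$ gives $h_+\le KR(h_+)$, that is, $h_+\le h_s$. Thus $h_*\to h_s$, and the same bounds give $n_1/n_0\to\cos\theta^*$ and $n_2/n_0\to\sin\theta^*$. This is (\ref{conv}), and the proof of (b) is complete.

(viii) {\em Proof of (c).}
By the definition of $\hat h$,
\[
\lambda t=\ln\hat h+\int_0^{\hat h}\Big(\frac\lambda{p(h)}-1\Big)\frac{dh}h.
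\]
As $\kappa\to0$ we have $\lambda/2\kappa\to1$, and $\lambda/p\to2\chi$ on $(0,1)$ by (\ref{pstar}) and the definition of $p$. The convergence is dominated, by (\ref{early}) near $0$ and by $\lambda/p\le C\ln(3/\mu)$ near $1$. The time at which $\hat h=u\le1$, multiplied by $\kappa$, therefore tends to
\[
\frac12\ln u+\int_0^u\Big(\chi(h)-\frac12\Big)\frac{dh}h.
\]
This is the right side of (\ref{profile}), as one checks by differentiating and letting $u\to0$. Its value at $u=1$ is $s_c$. Since $\hat h$ is monotone and $\mathcal H$ is continuous, $\hat h(t)-\mathcal H(\kappa t)\to0$ uniformly for $t\le t_3$. The same holds for $h_*$, because $|\ep|\le C\sqrt a$.

It remains to show that $B=\sup_{t\ge t'}h_*$ tends to $1$. On $[t',t_2]$ we have $h_*=1+o(1)$. For each fixed $\om\in(0,1)$, (\ref{capt}) allows us to apply (\ref{upper}) with $s=t'$. It gives $\re z_*\le\sqrt{1-\om^2/B^2}+o(1)$, uniformly in $t\ge t_2$. Hence $B\le\max\{1,KR(B)\}+o(1)$. As $K\to4/\pi$ and $R(B)<\pi B/4$ for $B>1$, this forces $B\to1$. This proves (c).

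We can now compare with the simulations. Define the jump time $\tau$ as the first time that $r$ reaches a level $r_0>0$. Suppose that $r_*$ crosses this level at its first visit, at time $t_*$; this is true for all small $r_0$. By (a), $\tau-T\to t_*$ in probability, so that
\[
\tau=\frac1{2\lambda}\Big(\ln\frac N{N_0}+\mathcal G_N\Big)+t_*,
\]
where $\mathcal G_N$ converges in law to a standard Gumbel variable. The limiting distribution has an exponential tail and a width independent of $N$. The scaling $\tau\sim\sqrt N$ proposed in \cite{GG} thus cannot hold asymptotically at any fixed $K>K_c$. This does not conflict with their data. Their coupling corresponds to $K=1.31$ in our units, where $N_0\approx139$. At $N=1000$ the typical seed $|\zeta|\approx0.37$ is not small, and the limit is still far away.

Statement (a) also gives the average over realizations:
\[
{\rm E}\,r\Big(\frac{\ln(N/N_0)}{2\lambda}+t\Big)\to\int_{\mathbb R}r_*\Big(t-\frac x{2\lambda}\Big)e^{-x-e^{-x}}dx.
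\]
Each realization follows a translate of $r_*$, whereas the average follows a convolution of $r_*$. During the jump, the order parameter is therefore not self-averaging, even as $N\to\infty$.

In summary, we have followed the Kuramoto model with uniformly distributed frequencies from random phases to complete phase locking, for couplings just above the first-order transition. With probability tending to one, the relaxation consists of a wait of length $(\ln N)/2\lambda+O(1)$ followed by a single deterministic rise, with no metastable stage at any later time. Near $K_c$ the rise takes a time of order $1/(K-K_c)$ and has the explicit shape (\ref{profile}). Two limitations remain. Our proof gives no numerical value for $K_0$, so we do not claim that it covers the particular coupling simulated in \cite{GG}; by step (iv), extending (b) to any $K>K_c$ requires only the deterministic limit (\ref{conv}). We have also taken $N\to\infty$ at fixed $K$. The regime in which $K-K_c$ shrinks with $N$, where metastable samples may keep a positive probability, is left open.

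\begin{thebibliography}{99}
\bibitem{Kuramoto} Y. Kuramoto, in {\em International Symposium on Mathematical Problems in Theoretical Physics}, Lecture Notes in Physics Vol. 39 (Springer, Berlin, 1975), p. 420.
\bibitem{Strogatz} S. H. Strogatz, Physica D {\bf 143}, 1 (2000).
\bibitem{Acebron} J. A. Acebr\'on, L. L. Bonilla, C. J. P\'erez Vicente, F. Ritort, and R. Spigler, Rev. Mod. Phys. {\bf 77}, 137 (2005).
\bibitem{Pazo} D. Paz\'o, Phys. Rev. E {\bf 72}, 046211 (2005).
\bibitem{Pluchino} A. Pluchino and A. Rapisarda, Physica A {\bf 365}, 184 (2006).
\bibitem{GG} A. Ghosh and S. Gupta, Physica A {\bf 392}, 3812 (2013); arXiv:1201.1727.
\bibitem{SM} S. H. Strogatz and R. E. Mirollo, J. Stat. Phys. {\bf 63}, 613 (1991).
\bibitem{OA} E. Ott and T. M. Antonsen, Chaos {\bf 18}, 037113 (2008).
\bibitem{MMS} S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Chaos {\bf 19}, 043104 (2009).
\bibitem{OS} B. Ottino-L\"offler and S. H. Strogatz, Phys. Rev. E {\bf 93}, 062220 (2016).
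\bibitem{CDJ} T. Coletta, R. Delabays, and P. Jacquod, Phys. Rev. E {\bf 95}, 042207 (2017).
\bibitem{Yagasaki} K. Yagasaki, Nonlinearity {\bf 38}, 075032 (2025); arXiv:2505.16213.
\bibitem{Pikovsky} A. Pikovsky, arXiv:2604.10711.
\bibitem{Song} J. U. Song, J. Um, J. Park, and B. Kahng, arXiv:2003.03928.
\bibitem{Chiba} H. Chiba, Ergodic Theory Dynam. Systems {\bf 35}, 762 (2015).
\bibitem{Dietert} H. Dietert, J. Math. Pures Appl. {\bf 105}, 451 (2016).
\bibitem{HR} S.-Y. Ha and S. W. Ryoo, Commun. Math. Phys. {\bf 377}, 811 (2020); arXiv:2004.05252.
\bibitem{KL} C. Kuehn and G. Landi, arXiv:2608.24453.
\bibitem{TOR} D. Taylor, E. Ott, and J. G. Restrepo, Phys. Rev. E {\bf 81}, 046214 (2010).
\bibitem{HKN} D. Han-Kwan and T. T. Nguyen, J. Stat. Phys. {\bf 162}, 1639 (2016).
\bibitem{Berglund} N. Berglund, arXiv:1403.7393.
\bibitem{CEM} B. Chen, J. R. Engelbrecht, and R. Mirollo, J. Phys. A {\bf 50}, 355101 (2017).
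\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP {\bf 37}, 823 (1973).
\bibitem{SMM} S. H. Strogatz, R. E. Mirollo, and P. C. Matthews, Phys. Rev. Lett. {\bf 68}, 2730 (1992).
\bibitem{MS} R. E. Mirollo and S. H. Strogatz, Physica D {\bf 205}, 249 (2005).
\bibitem{HLX} S.-Y. Ha, Z. Li, and X. Xue, J. Differential Equations {\bf 255}, 3053 (2013).
\end{thebibliography}
\end{document}
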